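\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\wh}{\widehat}
\newcommand{\oP}{o_{\P}}
\newcommand{\OP}{O_{\P}}
\newcommand{\toP}{\overset{\P}{\longrightarrow}}
\newcommand{\tod}{\overset{\mathrm d}{\longrightarrow}}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vecv}{vec}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Consistency of the Constrained Bootstrap via Pythagoras' Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
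To decide whether a parameter lies on a submanifold, for instance whether a matrix has a prescribed rank, Portier and Delyon compare a minimum distance statistic with a quantile computed by the constrained bootstrap. We give a short proof of their consistency theorem. The manifold is written locally as a graph, and the constrained estimator is compared with the point of the graph lying under the unconstrained one. Pythagoras' theorem then linearizes both the statistic and its bootstrap version. No optimality equation has to be solved, and convergence in probability is enough throughout. We also make explicit two nondegeneracy conditions that the original proof uses and without which the statement is false.
\end{abstract}

\section{Introduction}

Let $\theta_0\in\R^p$ be a parameter, and let $\wh\theta$ be an estimator computed from a sample of size $n$ such that
\begin{align}\label{clt}
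\wh W=n^{1/2}(\wh\theta-\theta_0)\tod W .
\end{align}
Hats mark functions of the sample, stars mark bootstrap quantities, and the index $n$ is omitted. Given a nonempty set $\M\subset\R^p$, typically a submanifold, we wish to test
\begin{align}\label{hyp}
H_0:\ \theta_0\in\M\qquad\text{against}\qquad H_1:\ \theta_0\notin\M .
\end{align}
The leading case is the set of matrices of a given rank. For it, Li \cite{li}, Bura and Yang \cite{bura} and Cragg and Donald \cite{cragg} proposed statistics that are all quadratic forms in the difference between $\wh\theta$ and a nearest point of $\M$. Portier and Delyon \cite{pd} introduced the constrained bootstrap (CS bootstrap) to calibrate every statistic of this kind. Their main result, Theorem~4 of \cite{pd}, is that the resulting test has the right asymptotic level and a power tending to one.\footnote{Statements and numbering are those of the arXiv version of \cite{pd}.}

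The purpose of this paper is to prove that theorem more simply. The idea is the following. At the scale $n^{-1/2}$ the manifold is almost flat, so all its points near $\wh\theta$ have almost the same \emph{normal} offset from $\wh\theta$. One of them has no \emph{tangential} offset at all. By Pythagoras' theorem, a nearest point can then have almost none either. The same reasoning applies to the bootstrap.

Read literally, the statement in \cite{pd} is not correct. The limit under $H_0$ is misprinted as $1-\alpha$ instead of $\alpha$. Moreover, its proof uses two facts that do not follow from its hypotheses: that the limit law of the statistic is continuous under $H_0$, and that the statistic diverges under $H_1$. Example~\ref{ex} shows that the conclusions can fail without them. Theorem~\ref{main} adds these two provisos and nothing else, gives explicit conditions for them, and weakens the almost sure hypotheses. It therefore covers every case that the original argument covers.

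The paper is organized as follows, with the proofs in the Appendix:
\begin{itemize}
\item the CS bootstrap and its consistency (Section~\ref{s2});
\item the verification of the hypotheses for the three rank statistics (Section~\ref{s3}).
\end{itemize}

\section{The constrained bootstrap test}\label{s2}

\subsection{Constrained least squares}

For two random $p\times p$ matrices $\wh A$ and $\wh B$, the constrained estimator and the test statistic are
\begin{align}\label{stat}
\wh\theta_c\in\argmin_{\theta\in\M}\ (\wh\theta-\theta)^\top\wh A(\wh\theta-\theta),
\qquad
\wh\Lambda=n(\wh\theta-\wh\theta_c)^\top\wh B(\wh\theta-\wh\theta_c).
\end{align}
As in \cite{pd}, minimizers are taken to exist and to be measurable. They need not be unique, and any choice is allowed. The only regularity required of $\M$ is the following one, also from \cite{pd}.

\begin{definition}\label{def}
A point $\theta_0\in\M$ is \emph{nonsingular} if, in some neighbourhood of $\theta_0$, the set $\M$ is the zero set of a $C^1$ map $g$ with values in $\R^q$ whose derivative $J$ at $\theta_0$ has rank $q$.
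\end{definition}

The matrix $\wh A$ will converge to a symmetric positive definite matrix $A$.\footnote{This is the meaning of ``full rank'' in \cite{pd}, where square roots of the weight matrices are taken.} \emph{Throughout this section and its proofs, $\R^p$ carries the inner product $u^\top Av$.} We write $\|\cdot\|$ for the associated norm and $d(x)=\inf_{\theta\in\M}\|x-\theta\|$. When $\theta_0$ is nonsingular, $\mathcal T=\ker J$ is the tangent space, $\mathcal N$ is its orthogonal complement, and $P$ is the orthogonal projector onto $\mathcal N$. This is the matrix $A^{-1}J^\top(JA^{-1}J^\top)^{-1}J$ of \cite{pd}, but we shall not need the formula.

\subsection{Earlier arguments}

Three lines of work bear on the proof.

\begin{enumerate}[(i)]
\item \emph{Lagrange multipliers.} The proof in \cite{pd}, the only one we know in this generality, writes the first order conditions of the bootstrap problem, expands the constraint, and inverts the resulting bordered matrix. It works conditionally on almost every sample, and so needs $\wh\theta_c$ to converge almost surely. The level is obtained from the convergence of quantile functions outside a countable set, and then extended to every $\alpha$. From that proof we keep the use of a single lemma for the sample and for the bootstrap, and the comparison with the bootstrap centre that gives tightness.

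\item \emph{Tangent approximation.} Replacing a constraint set by its tangent cone goes back to Chernoff \cite{chernoff}, and Geyer \cite{geyer} developed the idea for constrained $M$-estimators; see also \cite[Chapters 7 and 16]{vdv}. Lemma~\ref{lem} belongs to this tradition. It allows a random centre, and one comparison point takes the place of the convergence of rescaled sets and of their minimizers. Writing a manifold as a graph over its tangent space is also standard in the study of nearest points; see Leobacher and Steinicke \cite{ls}.

\item \emph{General bootstrap theory.} Derumigny, Galanis, Schipper and van der Vaart \cite{dgsv} treat bootstrap tests based on Hadamard differentiable maps. Here differentiability is the very point to be proved, and the projection onto $\M$ need not even be single valued near $\theta_0$: think of the graph of $|u|^{3/2}$ at the origin. Tuvaandorj \cite{tuv} studies the parametric bootstrap from the restricted fit for likelihood ratios, and Chen and Fang \cite{cf} study the hypothesis that a rank is at most $m$. Handling bootstrap remainders under the joint law of the sample and the resampling, as we do, is a known device; see Cheng and Huang \cite{ch} and B\"ucher and Kojadinovic \cite{bk}.
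\end{enumerate}

\subsection{The procedure and its consistency}

\noindent\fbox{\parbox{0.97\linewidth}{
\textbf{The CS bootstrap of \cite{pd}}

\smallskip
Draw a bootstrap version $W^*$ of $\wh W$ and bootstrap versions $A^*,B^*$ of $\wh A,\wh B$. Put $\theta_0^*=\wh\theta_c+n^{-1/2}W^*$ and
\begin{align*}
\theta_c^*\in\argmin_{\theta\in\M}\ (\theta_0^*-\theta)^\top A^*(\theta_0^*-\theta),
\qquad
\Lambda^*=n(\theta_0^*-\theta_c^*)^\top B^*(\theta_0^*-\theta_c^*).
\end{align*}
Let $\wh F$ be the distribution function of $\Lambda^*$ given the sample. Reject $H_0$ when $\wh\Lambda$ exceeds $\wh q(\alpha)=\inf\{t:\wh F(t)\ge1-\alpha\}$.}}

\medskip
We denote by $\P$ the joint law of the sample and the resampling, and by $\P^*$ the conditional law given the sample. The symbols $\oP$ and $\OP$ always refer to $\P$, and relations involving them are only required to hold with probability tending to one. We make two assumptions.
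\begin{enumerate}[({A}1)]
\item The convergence (\ref{clt}) holds, and $\P^*(W^*\in E)\toP\P(W\in E)$ for every Borel set $E$ with $\P(W\in\partial E)=0$.
\item $\wh A,A^*\toP A$ and $\wh B,B^*\toP B$, where $A$ is symmetric positive definite and $B$ is symmetric.
\end{enumerate}
The almost sure conditional hypotheses of \cite{pd} imply these, by the portmanteau theorem and dominated convergence. The symmetry of $B$ is no restriction, since only quadratic forms occur. Taking expectations in (A1) gives $W^*\tod W$, so $W^*=\OP(1)$.

The random weights can be removed at once. Let $\rho=\sup_{\|v\|=1}|v^\top(\wh A-A)v|=\oP(1)$. By (\ref{stat}), we have $(1-\rho)\|\wh\theta-\wh\theta_c\|^2\le(1+\rho)\|\wh\theta-\theta\|^2$ for every $\theta\in\M$, and the same holds in the bootstrap problem. Hence both pairs $(x,y)=(\wh\theta,\wh\theta_c)$ and $(x,y)=(\theta_0^*,\theta_c^*)$ satisfy
\begin{align}\label{near}
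y\in\M\qquad\text{and}\qquad\|x-y\|\le(1+\oP(1))\,d(x).
\end{align}
Nothing else about the minimizers is used in Lemma~\ref{lem} or Theorem~\ref{main}.

\begin{lemma}\label{lem}
Let $\theta_0$ be nonsingular. Let $x=c+n^{-1/2}Z$, where $c$ is a random point of $\M$ with $c\toP\theta_0$, and $Z=\OP(1)$. If $y$ satisfies (\ref{near}), then
\begin{align*}
n^{1/2}(x-y)=PZ+\oP(1).
\end{align*}
\end{lemma}

The right-hand side does not involve the centre $c$. This is why the bootstrap, centred at $\wh\theta_c$, reproduces the law of the statistic, centred at $\theta_0$.

\begin{theorem}\label{main}
Assume (A1) and (A2), and let $0<\alpha<1$.
\begin{enumerate}[(i)]
\item Under $H_0$, if $\theta_0$ is nonsingular, $W$ has a density and $P^\top BP\neq0$, then
\begin{align*}
\P(\wh\Lambda>\wh q(\alpha))\longrightarrow\alpha .
\end{align*}
\item Under $H_1$, we have $\P(\wh\Lambda>\wh q(\alpha))\to1$ whenever $\wh\Lambda\toP+\infty$. This divergence holds if
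\begin{align}\label{sep}
(\theta_0-\theta)^\top B(\theta_0-\theta)>0\quad\text{for every $\theta\in\overline\M$ with $\|\theta_0-\theta\|=d(\theta_0)$.}
\end{align}
\end{enumerate}
\end{theorem}

When $B$ is positive definite, the condition $P^\top BP\ne0$ says only that $q\geq1$, and (\ref{sep}) says only that $\theta_0$ is outside the closure $\overline\M$. For any $B$, given that $W$ has a density, $P^\top BP\neq0$ is equivalent to the continuity of the limit law of $\wh\Lambda$. The next example satisfies all the hypotheses printed in \cite[Theorem 4]{pd}, and shows that neither proviso can be dropped.

\begin{example}\label{ex}
Let $\M=\R\times\{0\}$, let $\wh\theta$ be the mean of $n$ independent Gaussian vectors with mean $\theta_0$ and covariance $I_2$, and let $W^*$ be standard Gaussian and independent of the sample. Take $\wh A=A^*=I_2$ and $\wh B=B^*=B$. Then $\wh\Lambda=nB_{22}\wh\theta_2^{\,2}$ and $\Lambda^*=B_{22}(W_2^*)^2$. If $B=I_2$, the rejection probability under $H_0$ is exactly $\alpha$. If $B=\diag(1,0)$, the test never rejects, under either hypothesis. Finally, take $B=I_2$ and $\theta_0=0$, and remove the origin from $\M$. Now $H_1$ holds, but the statistics are almost surely unchanged, so the power is $\alpha$.
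\end{example}

\section{Application to rank testing}\label{s3}

We check that the provisos hold for the three statistics that motivated \cite{pd}. Let $\theta_0=\vecv(M_0)$ with $M_0\in\R^{k\times H}$, and let $\M$ be the set of vectorized matrices of rank $m<\min(k,H)$. The hypotheses are $\rank(M_0)=m$ and $\rank(M_0)>m$. For a matrix $M$ of rank $m$, let $Q_1$ and $Q_2$ be the Euclidean projectors onto the kernels of $M^\top$ and $M$. Then $\Pi(M)=Q_2\otimes Q_1$ is the Euclidean projector onto the normal space of $\M$ at $M$. Write $\wh\Pi$ for its value at $\wh\theta_c$, and let $\wh\Gamma$ estimate the covariance $\Gamma$ of $W$. The statistics of \cite{li}, \cite{bura} and \cite{cragg} are given by (\ref{stat}) with the following weights, where $+$ denotes the Moore--Penrose inverse.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|ccc}
 & $\wh\Lambda_1$ & $\wh\Lambda_2$ & $\wh\Lambda_3$\\ \hline
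$\wh A$ & $I$ & $I$ & $\wh\Gamma^{-1}$\\
$\wh B$ & $I$ & $(\wh\Pi\wh\Gamma\wh\Pi)^+$ & $\wh\Gamma^{-1}$
\end{tabular}
\end{center}
The bootstrap weights are defined in the same way from $\theta_c^*$ and a matrix $\Gamma^*$.

\begin{proposition}\label{rank}
Assume (A1), with $W$ Gaussian and $\Gamma$ invertible. For $\wh\Lambda_2$ and $\wh\Lambda_3$, assume also that $\wh\Gamma$ and $\Gamma^*$ are symmetric and converge to $\Gamma$ in probability. Then each of the three CS bootstrap tests rejects with probability tending to $\alpha$ if $\rank(M_0)=m$, and to $1$ if $\rank(M_0)>m$.
\end{proposition}

\section{Concluding remarks}

The ingredients of the proof are classical. Compared with \cite{pd}, their arrangement saves the following steps.
\begin{enumerate}
\item There are no first order conditions, multipliers or bordered matrices. The implicit function theorem, on which the multiplier rule itself rests, is used directly. Since only (\ref{near}) is needed, the theorem also applies to approximate minimizers.
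\item No almost sure statement is needed about $\wh\theta_c$, and the conditional law of $\theta_c^*$ is never studied.
\item No convergence of quantiles is needed. All values of $\alpha$ are treated by the same two-sided bound.
\end{enumerate}
Like the original theorem, ours is a first order result. It says nothing about the higher order accuracy of the CS bootstrap, a question raised at the end of \cite{pd}.

\section*{Appendix}

\subsection*{Proof of Lemma \ref{lem}}

Write $v=v'+v''$ with $v'\in\mathcal T$ and $v''=Pv\in\mathcal N$. The map $J$ is invertible on $\mathcal N$ and vanishes on $\mathcal T$. By the implicit function theorem, $\M$ therefore coincides near $\theta_0$ with the graph $\{\theta''=\varphi(\theta')\}$ of a $C^1$ map $\varphi$ such that $D\varphi(\theta_0')=0$.

Put $R=n^{1/2}(x-y)$. Since $c\in\M$, (\ref{near}) gives $R=\OP(1)$, so $x$ and $y$ are both within $\OP(n^{-1/2})$ of $c$. With probability tending to one, $c$ and $y$ thus lie on the graph, and
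\begin{align*}
z=x'+\varphi(x')
\end{align*}
is a well defined point of $\M$. As $D\varphi$ is continuous and vanishes at $\theta_0'$, the mean value inequality shows that $y''-c''=\varphi(y')-\varphi(c')$ and $z''-c''=\varphi(x')-\varphi(c')$ are both $\oP(n^{-1/2})$. Since $x-z\in\mathcal N$, this means that
\begin{align*}
R''=Z''+\oP(1)\qquad\text{and}\qquad n^{1/2}(x-z)=Z''+\oP(1).
\end{align*}
By Pythagoras' theorem and (\ref{near}),
\begin{align*}
\|R'\|^2=\|R\|^2-\|R''\|^2\le(1+\oP(1))\,n\|x-z\|^2-\|R''\|^2=\oP(1).
\end{align*}
Hence $R=Z''+\oP(1)$.\qed

\subsection*{Proof of Theorem \ref{main}}

\emph{(i) Level.} Let $\psi(w)=w^\top P^\top BPw$. Apply Lemma~\ref{lem} with $(c,Z)=(\theta_0,\wh W)$, which shows in particular that $\wh\theta_c\toP\theta_0$, and then with $(c,Z)=(\wh\theta_c,W^*)$. We obtain
\begin{align*}
\wh\Lambda=\psi(\wh W)+\oP(1)\qquad\text{and}\qquad\Lambda^*=\psi(W^*)+\oP(1).
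\end{align*}
The polynomial $\psi$ is not constant, so its level sets are Lebesgue negligible and the distribution function $F$ of $\psi(W)$ is continuous. Hence $\P(\wh\Lambda\le t)\to F(t)$ for every $t$. Also $\wh F(t)\toP F(t)$. Indeed, for $\delta>0$ the variable $\P^*(|\Lambda^*-\psi(W^*)|>\delta)$ has expectation tending to zero, so (A1) gives
\begin{align*}
F(t-\delta)+\oP(1)\le\wh F(t)\le F(t+\delta)+\oP(1).
\end{align*}
Now let $0<\varepsilon<\min(\alpha,1-\alpha)$, and choose $s,t$ with $F(s)=1-\alpha-\varepsilon$ and $F(t)=1-\alpha+\varepsilon$. With probability tending to one, $\wh F(s)<1-\alpha\le\wh F(t)$, that is, $s<\wh q(\alpha)\le t$. Up to $o(1)$, the rejection probability therefore lies between $\P(\wh\Lambda>t)\to\alpha-\varepsilon$ and $\P(\wh\Lambda>s)\to\alpha+\varepsilon$. As $\varepsilon$ is arbitrary, it tends to $\alpha$.

\medskip
\noindent\emph{(ii) Power.} Since $\wh\theta_c\in\M$, (\ref{near}) gives $n^{1/2}\|\theta_0^*-\theta_c^*\|\le(1+\oP(1))\|W^*\|$. As $B^*=\OP(1)$, it follows that $\Lambda^*=\OP(1)$. The event $\wh q(\alpha)>t$ is the event $\P^*(\Lambda^*>t)>\alpha$, so Markov's inequality gives
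\begin{align*}
\P(\wh\Lambda\le\wh q(\alpha))\le\P(\wh\Lambda\le t)+\alpha^{-1}\P(\Lambda^*>t).
\end{align*}
If $\wh\Lambda\toP+\infty$, we conclude by letting $n\to\infty$ and then $t\to\infty$.

Finally assume (\ref{sep}), and let $b(\theta)$ be its left-hand side. By compactness, there is an $\eta>0$ such that $b(\theta)\ge\eta$ for all $\theta\in\overline\M$ with $\|\theta_0-\theta\|\le d(\theta_0)+\eta$. Since $\wh\theta\toP\theta_0$ and $d$ is continuous, (\ref{near}) gives $\|\theta_0-\wh\theta_c\|\le d(\theta_0)+\oP(1)$. Hence $\wh\Lambda/n=b(\wh\theta_c)+\oP(1)\ge\eta+\oP(1)$.\qed

\subsection*{Proof of Proposition \ref{rank}}

Every matrix of rank $m$ is nonsingular in the sense of Definition~\ref{def}, with $q=(k-m)(H-m)\ge1$. Indeed, permute rows and columns so that the upper left $m\times m$ block is invertible, and take $g(M)=M_{22}-M_{21}M_{11}^{-1}M_{12}$. A matrix of larger rank is outside $\overline\M$. For $\wh\Lambda_1$ and $\wh\Lambda_3$ the matrix $B$ is positive definite, so Theorem~\ref{main} applies.

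Consider $\wh\Lambda_2$. Under $H_0$, (\ref{near}) shows that $\wh\theta_c$ and $\theta_c^*$ tend to $\theta_0$ in probability. The map $\Pi$ is continuous on $\M$ with $\Pi(M_0)=P$, and the Moore--Penrose inverse is continuous at constant rank. So (A2) holds with $B=(P\Gamma P)^+$, and $P^\top BP=B\neq0$.

Under $H_1$, the point $\wh\theta_c$ is a truncated singular value decomposition, so $\wh\theta-\wh\theta_c$ lies in the range of $\wh\Pi$. With probability tending to one, we then have $\wh\Lambda_2\ge\wh\Lambda_1/\lambda_{\max}(\wh\Gamma)$ and $\lambda_{\max}(B^*)\le1/\lambda_{\min}(\Gamma^*)$. Thus $\wh\Lambda_2\toP+\infty$ and $B^*=\OP(1)$. These are the only properties of $\wh B$ and $B^*$ used in the first paragraph of the proof of Theorem~\ref{main}(ii).\qed

\end{document}
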